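\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathrm{e}}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\PV}{\mathrm{P}_{V}}
\newcommand{\PX}{\mathrm{P}_{XXXIV}}

\begin{document}
\title{\bf Painlev\'e V and the time dependent Jacobi determinant
for all times and all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D_n(t)$ be the $n\times n$ Hankel determinant of the weight
$(1-x)^\al(1+x)^\bt\re^{-tx}$ on $[-1,1]$. Basor, Chen and Ehrhardt showed that
$D_n(t)$ is governed by a Painlev\'e V equation, and found its large $n$ behavior
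for fixed $t$ and $\al,\bt=\pm1/2$.

We determine $D_n(t)$ up to a factor $1+O(n^{-2/3})$, with an absolute constant in
the error, for all real $t$ and all $\al,\bt>-1$. The three parameters may
therefore depend on $n$ in any way. When the exponents stay away from $-1$, the
answer is an elementary function of the root of a quintic, times one correction
built from a Painlev\'e XXXIV transcendent. For this formula the exponent $2/3$ is
sharp. We obtain a similar approximation, on the whole half-line, of the
Painlev\'e V solution itself. The proofs apply a maximum principle directly to the
Painlev\'e equation.

The case $\al=0$ gives the distribution function of the largest eigenvalue of a
complex Wishart matrix with relative error $O(n^{-2/3})$, for every threshold and
every aspect ratio.
\end{abstract}

\section{Introduction}
The partition function of a unitary random matrix ensemble is a Hankel
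determinant, and for simple deformations of the classical ensembles it is tied to
a Painlev\'e equation. This paper concerns
$$
D_n(t)=D_n(t;\al,\bt):=\det\left(\int_{-1}^1x^{j+k}(1-x)^\al(1+x)^\bt
\re^{-tx}dx\right)_{j,k=0}^{n-1},
$$
where $\al,\bt>-1$ and $t\in\R$. The value $D_n(0)$ is a Selberg integral, and
$D_n(t)/D_n(0)$ is the Laplace transform of the trace in the Jacobi unitary
ensemble. Since $D_n(-t;\al,\bt)=D_n(t;\bt,\al)$, we take $t\ge0$ throughout.

Basor, Chen and Ehrhardt \cite{BCE} expressed $D_n(t)$ and the recurrence
coefficients of the weight through a $\PV$; see also \cite{FW}. For
$\al,\bt=\pm1/2$ and fixed $t$ they proved
\begin{equation}\label{old}
\log\frac{D_n(t)}{D_n(0)}\longrightarrow\frac{t^2}8+\frac{\al-\bt}2\,t ,
\end{equation}
and they conjectured a formula of this kind for general exponents. (The factor
$1/2$ appears in their Theorem 9 but is missing from the conjecture in the
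preprint.) For fixed $\al,\bt,t$, the limit (\ref{old}) is contained in
\cite{DIK}. Charlier and Gharakhloo \cite{CG} cover fixed $\al,\bt$ and $t=cn$
with $|c|<2$. See \cite{BG} for expansions in non-critical one-cut models, and
\cite{ZBCZ} for the Coulomb fluid approximation of $D_n(t)$.

Near $t=2n$ the eigenvalues leave the end point $x=1$, and these formulas break
down. The transition was studied for $\al,\bt=\pm1/2$ in \cite{BR}, and for
$\al=0$ it is described by the Tracy--Widom law \cite{EK,DIK2,LMC}. For general
$\al$, the equation $\PX$ arises in the local kernel \cite{CK} and in the
analogous Gaussian determinant \cite{WXZ,DXZ}. Min and Chen \cite{MC} obtained it
from the present $\PV$ by substituting an assumed expansion. We know of no earlier
result that is uniform in $t$, $\al$ and $\bt$ together, and our aim is to prove
one.

To write it down, let $n\ge2$ and put
$$
a=\al+1,\qquad N=2n+\al+\bt .
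$$
Let $A=A(t)>0$ be the unique solution of
\begin{equation}\label{quintic}
A+t+t(q^2-p^2)=N,\qquad B=A+2t,\quad p=\frac aA,\quad q=\frac\bt B,
\end{equation}
for which $p+|q|<1$. Set $\kappa(x)=x^2/2-1/12$ and
$$
\Delta=B-2tq^2,\qquad \om=\sqrt{A\Delta+2tBp^2},\qquad
\Lambda=\prod_{i,j=\pm1}(1+ip+jq).
$$
The elementary part of the answer is
\begin{align}
\cE(t)={}&\sum_{i,j=\pm1}\kappa\Big(\frac{N+i\al+j\bt}2\Big)\log(1+ip+jq)
+\kappa(\al)\log A+\kappa(\bt)\log B\nonumber\\
&-\frac{\log\om}{12}+\frac{t^2\Lambda}8
+t\Big[\frac{\al-\bt}2+\frac N2(p^2-q^2)-\al p+\bt q\Big].\label{E}
\end{align}
For the remaining part, define $z=z(s)>0$ for $s\in\R$ by $s=a^2/z^2-z$. Let $U_a$
be the unique positive solution on $\R$ of the $\PX$ equation
\begin{equation}\label{P34}
U''=\frac{U'^2}{2U}+2U^2+2sU-\frac{2a^2}U
\end{equation}
such that $U/z\to1$ as $s\to\pm\infty$. Put
\begin{equation}\label{Psi}
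\cH[U]=\frac{(U'+2)^2-4\al^2}{8U}-\frac{(U+s)^2}4,\qquad
\Psi_a(s)=\int_{-\infty}^s\big(\cH[U_a]-\cH[z]\big)\,ds .
\end{equation}
Finally we make $z$, and hence $s$, a function of $t$ by
\begin{equation}\label{z}
z^3=\frac{A^3\Delta}{tB},
\end{equation}
with $s=-\infty$ at $t=0$. We will prove that
\begin{equation}\label{main}
\log\frac{D_n(t)}{D_n(0)}=\cE(t)-\cE(0)+\Psi_a(s)+O\big(n^{-2/3}a^{-1/3}\big),
\end{equation}
uniformly for all $t\ge0$, all $\bt>-1$ and all $a\ge a_0$, where $a_0>0$ is
arbitrary. This is Theorem \ref{t.main}. Theorem \ref{t.all} removes the condition
$a\ge a_0$ at the price of one integration.

Section 2 recalls what we need from \cite{BCE} and expresses $D_n(t)$ through a
positive solution of $\PV$. In section 3 we drop the derivatives from this
equation, which leads to (\ref{quintic}) and (\ref{E}). In section 4 we bound the
resulting error with barrier functions. This is a classical device for singularly
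perturbed boundary value problems \cite{CH}; the work lies in finding barriers
that serve for all parameters at once. In section 5 we identify the error with a
solution of $\PX$, and in section 6 we integrate to obtain the determinant.
Section 7 treats special cases and shows that the exponent $2/3$ in (\ref{main})
cannot be increased.

\section{Preliminaries: notation and the $\PV$ in logarithmic time}
It is useful to raise the first exponent by one. Let $w$ be the weight in
$D_n(t)$. Let $P_j(x)=x^j+\mathsf p_1(j,t)x^{j-1}+\cdots$ be the monic orthogonal
polynomials of
$$
(1-x)w(x)=(1-x)^a(1+x)^\bt\re^{-tx},
$$
with squared norms $h_j$ and recurrence $xP_j=P_{j+1}+\al_jP_j+\bt_jP_{j-1}$. We
fix $k=n-1$, so that $2k+1+a+\bt=N$, and write
$$
R=\frac a{h_k}\int_{-1}^1P_k^2\,w\,dx>0,\qquad
r=\frac a{h_{k-1}}\int_{-1}^1P_kP_{k-1}\,w\,dx .
$$
In this section only, a prime means $d/dt$. The following identities are from
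\cite[Sections 2--4]{BCE}:
\begin{gather}
(\log h_k)'=-\al_k,\qquad t\al_k=N-t-2R,\label{b1}\\
\big(\log D_k(t;a,\bt)\big)'=\mathsf p_1(k,t)=k-2r-t\bt_k,\label{b2}\\
t(t+R)\bt_k=k(k+\bt)-(2k+a+\bt)r-\frac tR(r^2+ar),\label{b3}\\
tR'=at+(N-2t)R-2R^2+2tr.\label{b4}
\end{gather}
It is also shown there that $Y=1+t/R$ satisfies the $\PV$ equation
\begin{equation}\label{PV}
Y''=\frac{3Y-1}{2Y(Y-1)}Y'^2-\frac{Y'}t+\frac{2NY}t-\frac{2Y(Y+1)}{Y-1}
+\frac{(Y-1)^2}{2t^2}\Big(a^2Y-\frac{\bt^2}Y\Big).
\end{equation}
These are proved for $a,\bt>0$. For $t>0$ every term is real analytic in $\bt>-1$,
so they hold in that range.

Let $\tau=\log t$, let a dot mean $d/d\tau$, and set
$$
y=\re^\eta=\frac{2R}t,\qquad
W(y)=\frac{(t(y+1)-N)^2}2+\frac{a^2}y-\frac{\bt^2}{y+2}.
$$
If $y=\cosh u-1$, then $Y=\coth^2(u/2)$ and (\ref{PV}) becomes
$\ddot u=W_y\sinh u$. Since $\dot u=\dot\eta\sqrt{y/(y+2)}$, this is
\begin{equation}\label{ode}
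\ddot\eta+\frac{\dot\eta^2}{y+2}=(y+2)W_y(y).
\end{equation}
The inequality $|\al_k|<1$ and (\ref{b1}) give the first two of the statements
\begin{equation}\label{bc}
N-2t<ty<N,\qquad \lim_{t\to0}ty=N,\qquad \lim_{t\to\infty}ty=a .
\end{equation}
For the third, use the variable $\xi=t(1+x)$. The weight becomes a multiple of
$\xi^\bt\re^{-\xi}(1-\xi/2t)^a$, whose moments tend to the Laguerre moments. Hence
$t(1+\al_k)\to2k+1+\bt$.

We now return to the original exponent $\al$. Put $c_k=\int_{-1}^1P_kw\,dx$, and
suppress $t$ and $\bt$ in the determinants. Then
\begin{equation}\label{shift}
D_n(\al)=c_kD_{n-1}(\al+1),\qquad D_{n-1}(\al+2)=P_k(1)D_{n-1}(\al+1).
\end{equation}
The second identity is Heine's formula. The first follows on computing $D_n(\al)$
with $P_0,\dots,P_k$ in the rows and $1,(x-1)P_0,\dots,(x-1)P_{k-1}$ in the
columns. Orthogonality gives $R=aP_k(1)c_k/h_k$, $r=aP_{k-1}(1)c_k/h_{k-1}$ and
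$\partial_tP_k=\bt_kP_{k-1}$. With (\ref{b1}) and (\ref{b4}) we get
\begin{equation}\label{logs}
(\log P_k(1))'=\frac rR,\qquad(\log c_k)'=\frac{a+r}R-1 .
\end{equation}
Combining this with (\ref{b2}), (\ref{b3}) and (\ref{shift}),
$$
t(\log D_n)'=(k-1)t-2tr+\frac2y(r+1)(r+a)-\frac2{y+2}(r-k)(r-k-\bt).
$$
Let $\Xi=\dot y+(y+2)(1+ty)$. Equation (\ref{b4}) says that
$$
4r+2a+2=\Xi-Ny,\qquad\mbox{that is,}\qquad 4r-4k-2\bt=\Xi-N(y+2).
$$
We substitute and complete the square in $\Xi$. This gives $t(\log D_n)'=H[y]$,
where
\begin{align}
H[y]&=\frac{t^2}4+\frac{\al-\bt}2t-\frac{(t(y+1)-N)^2}4-\frac{\al^2}{2y}
+\frac{\bt^2}{2(y+2)}+\frac{(\dot y+y+2)^2}{4y(y+2)}\label{H1}\\
&=\frac{t^2}4+\frac{\al-\bt}2t-\frac{W(y)}2+\frac ay+\frac14+\frac{\dot\eta}2
+\frac{y\,\dot\eta^2}{4(y+2)}.\label{H2}
\end{align}
Also, by (\ref{logs}) the logarithmic derivative of $\re^tc_k/P_k(1)$ is
$a/R=h_k/(P_k(1)c_k)$, which equals $2a/N$ at $t=0$. In view of (\ref{shift}) we
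have proved the following.

\begin{theorem}\label{t.exact}
For $n\ge2$ and $\al,\bt>-1$, the positive function $y$ satisfies (\ref{ode}) and
(\ref{bc}), and $\frac d{d\tau}\log D_n=H[y]$. Moreover, the ratios
$E_n^\al(t)=D_n(t;\al,\bt)/D_n(0;\al,\bt)$ satisfy
\begin{equation}\label{wr}
\frac d{dt}\,\frac{\re^tE_n^\al}{E_{n-1}^{\al+2}}
=\frac{2a}N\,\re^t\,\frac{E_n^{\al+1}E_{n-1}^{\al+1}}{(E_{n-1}^{\al+2})^2}.
\end{equation}
\end{theorem}

\section{The algebraic approximation and its scales}
With $y_0=A/t$, equation (\ref{quintic}) says that $W_y(y_0)=0$. Put
$$
m=N-a-|\bt|\ge2n-3\ge n/2 .
$$
Then (\ref{quintic}) is equivalent to
\begin{equation}\label{m}
(1-p-|q|)\big(A+t(1+p-|q|)\big)=m .
\end{equation}
On the half-line of those $A$ for which $p+|q|\le1$, the left side runs from $0$
to $\infty$ and has derivative $\om^2/(AB)>0$. So $A$ exists, is unique, and is
smooth in $t\ge0$ and in the parameters. From (\ref{quintic}),
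\begin{equation}\label{bcA}
N-2t\le A\le N .
\end{equation}
Also $t(1-p^2)\le N$, so that $A\to a$ as $t\to\infty$.

We will use the abbreviations
$$
v=1-q^2,\quad \mu=A+B-N=A+tv+tp^2,\quad X=A\Delta,\quad Z=2tBp^2,\quad
\la=\frac{B\mu}{\om^2}.
$$
Thus $\Delta=A+2tv$, $\Lambda=(v+p^2)^2-4p^2$ and $\om^2=X+Z=\mu^2-t^2\Lambda$.
Since $p<1-|q|\le v$ and $\Lambda>0$,
\begin{equation}\label{order}
A\le\om\le\mu\le\Delta\le\min(B,2\mu),\qquad\la\ge1 .
\end{equation}
At $y_0$ we have $W_{yy}=t^2\om^2/(AB)$ and $W_{y\tau}=t\mu$. Therefore
\begin{equation}\label{flow}
\frac{\dot y_0}{y_0}=-\la,\qquad\frac{\dot A}A=1-\la,\qquad
\frac{\dot B}B=1-\la\frac AB .
\end{equation}

We first integrate $H[y_0]$. Regard $t,N,a,\bt,p,q$ as independent variables in
\begin{align*}
\cF={}&\frac18\sum_{i,j=\pm1}(N+ia+j\bt)^2\log(1+ip+jq)-\frac{a^2}2\log p
-\frac{\bt^2}2\log|q|\\
&+\frac{t^2\Lambda}8+t\Big[\frac{a-\bt}2+\frac N2(p^2-q^2)-ap+\bt q\Big].
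\end{align*}
If $\bt=0$, we put $q=0$ and omit the term in $\log|q|$. On (\ref{quintic}) one has
$N+ia+j\bt=(1+ip+jq)(A+t+t(jq-ip))$, and it follows that
$$
\cF_p=\frac{tp}2\big(N-A-t-t(q^2-p^2)\big)=0,\qquad
\cF_q=\frac{tq}2\big(A+t+t(q^2-p^2)-N\big)=0 .
$$
Along (\ref{quintic}) we may thus hold $p$ and $q$ fixed when differentiating
$\cF$ in $t$ or $a$. Now
$$
W(y_0)=\frac{t^2}2(p^2-q^2)^2+t(ap-\bt q),\qquad
ap-\bt q=(A+t)(p^2-q^2)-t(p^2+q^2).
$$
These give the first of the identities
\begin{equation}\label{F}
\frac{d\cF}{d\tau}=\frac{t^2}4+\frac{a-\bt}2t-\frac{W(y_0)}2,\qquad
\frac{d\cF_a}{d\tau}=\frac t2-\frac a{y_0}.
\end{equation}
The second is the derivative of the first in $a$, with $t,N,\bt$ fixed.

Next, $t^2\Lambda=(B-N)^2-4t^2p^2$, where $B-N=\mu-A$ and
$4t^2p^2=\om^2-2A\mu+A^2$. By (\ref{flow}),
$$
\frac d{d\tau}(t^2\Lambda)
=\frac{2B}{\om^2}\big[(\mu-A)(\om^2-A\mu)-4t^2p^2\mu\big]
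=\frac{2AB}{\om^2}\,t^2\Lambda .
$$
Since $\om^2=\mu^2-t^2\Lambda$ and $\dot\mu=A+B-2\la A$, we obtain
\begin{equation}\label{F1}
\frac{\dot\om}\om=\frac{\mu(A+B)+AB}{\om^2}-3\la^2\frac AB,\qquad
\frac d{d\tau}\log\frac{\sqrt\Lambda}{\om AB}=3\Big(\la^2\frac AB-1\Big).
\end{equation}
Comparing (\ref{flow})--(\ref{F1}) with (\ref{H2}), we see that $H[y_0]$ is the
$\tau$-derivative of
$$
\cF-\cF_a+\frac12\log A+\frac1{12}\log\frac{\sqrt\Lambda}{\om AB}.
$$
On collecting the logarithms, this is (\ref{E}) up to a constant. We record the
result.

\begin{theorem}\label{t.E}
For $n\ge2$, $\al,\bt>-1$ and $t>0$ we have $\frac d{d\tau}\cE=H[y_0]$.
\end{theorem}

We turn to the scales on which $y_0$ varies. With $z$ as in (\ref{z}), define
$$
\rho=z+\frac{2a^2}{z^2},\qquad\gamma=\frac z{y_0},\qquad
\delta=\frac{\om^2}{\Delta^2}\le1,\qquad\ep=n^{-2/3}.
$$
From now on a prime means $d/ds$. The relation $s=a^2/z^2-z$ gives
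\begin{equation}\label{rho}
\frac{z'}z=-\frac1\rho,\qquad|\rho'|\le2,\qquad
\max(|s|,a^{2/3})\le\rho\le2|s|+3a^{2/3}.
\end{equation}
We will find that $\rho^{-3}$ measures the distance from $y$ to $y_0$, and that
$\delta$ measures the distance from (\ref{ode}) to (\ref{P34}).

\begin{theorem}\label{t.scales}
The following hold for $n\ge2$, $\al,\bt>-1$ and $t>0$, with absolute implied
constants.
\begin{enumerate}
\item[(i)] $\frac14\om^2\rho^{-3}\le\la^2t/B\le\om^2\rho^{-3}$ and
$\min(X,Z)\ge2a^2\om^2\rho^{-3}$.
\item[(ii)] $A/B\le A/\Delta\le\delta\le2\ep\rho$.
\item[(iii)] $\dot\om=O(\la\om)$, $\dot\rho=O(\la\rho)$,
$\frac{d^2}{d\tau^2}\rho^{-3}=O(\la^2\rho^{-3})$ and $\dot\la=O(\la^2t/B)$.
\item[(iv)] There are functions $\chi,\chi_1$ with values in $[1/3,2]$, both equal
to $1+O(\delta)$ and with $\tau$-derivatives $O(\la\delta)$, such that
$$
\dot s=\rho\la\chi,\qquad J:=\frac\gamma{\dot s}=\frac{2t}{B\chi\chi_1}
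=1+O(\delta),\qquad\frac{\ddot s}{\dot s}=O(\la\delta).
$$
The map $\tau\mapsto s$ is an increasing diffeomorphism of $\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{z}) we have $2a^2/z^3=Z/X$. Hence
$$
\rho=\frac{z\om^2}X,\qquad\rho^3=\frac{\om^6}{tB\Delta^2}.
$$
So $\la^2t/B=(\mu/\Delta)^2\om^2\rho^{-3}$ and $X^2Z=2a^2\om^6\rho^{-3}$, which
proves (i). By (\ref{m}) and $p<1-|q|\le v$ we have
$m\le v\Delta\le\Delta^2/B$. Therefore $(\delta/\rho)^3=tB/\Delta^4\le m^{-2}$.
Together with $A\Delta\le\om^2$, this proves (ii).

The derivative bounds come from positivity. Call a polynomial in $t,A,p,v,q^2$
admissible if its coefficients are nonnegative numerical constants and it is
positive for all allowed values of the parameters. Let $\cB$ be the real linear
span of those quotients of a monomial by an admissible polynomial that are bounded
by an absolute constant. This is an algebra containing $1/\la$ and $A/B$.

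Each of the five variables, say $x$, satisfies $\dot x\in\la x\cB$. For
$t,A,p,q^2$ this follows from (\ref{flow}). For $v$ we use $\dot v=2q^2\dot B/B$
and $p\le v$ to get
$$
0\le\frac{\dot v}{\la v}=\frac{2tq^2\big(Av+(A+4t)p^2\big)}{Bv\mu}\le4 .
$$
Each term of an admissible polynomial $\Pi$ is at most $\Pi$, so
$\dot\Pi\in\la\Pi\cB$. It follows that
\begin{equation}\label{alg}
\frac d{d\tau}(f\cB)\subset\la f\cB
\end{equation}
whenever $f$ is a product of real powers of admissible polynomials. The functions
$\om,\la,\rho,\delta$ and $t/B$ are of this kind. This gives the first three
claims in (iii). The fourth follows from (\ref{alg}) and
\begin{equation}\label{la}
\la-1=\frac{\la t}B\cdot\frac{2Aq^2+Bv-Bp^2}\mu\in\frac{\la t}B\,\cB ,
\end{equation}
where we used $Bp^2\le Bv\le\Delta\le2\mu$.

For (iv), differentiate
$\gamma^3=t^2\Delta/B=t^2-2\bt^2/(y_0+2)^3$. The result is
$\dot\gamma/\gamma=\la(1-\chi)$, with $\chi$ as in
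$$
\chi=1-\frac{2\om^2}{3\Delta\mu}+\frac{2tq^2}B\cdot\frac A\Delta,\qquad
\chi_1=\frac{2\mu}\Delta=1+\frac A\Delta+\frac Z{B\Delta}.
$$
Both functions take values in $[1/3,2]$ and belong to $1+\delta\cB$, so
(\ref{alg}) bounds their derivatives. Now $\dot z/z=-\la\chi$, which gives the
formulas for $\dot s$ and $J$. The estimates for $J$ and $\ddot s$ follow from
$2t/B=1-A/B$ and $\frac d{d\tau}\log(t/B)=\la A/B$. Finally, $z^3\sim N^3/t$ as
$t\to0$, and $z^3\le N^3/t$ for all $t$. So $z$ runs from $\infty$ to $0$.
\end{proof}

\section{A maximum principle}
Fix $a_0>0$ and assume $a\ge a_0$. In sections 4--6 the constants $C$, $c$ and the
implied constants depend only on $a_0$, unless we say otherwise. Note that
$\rho\ge a_0^{2/3}$. We study
$$
\phi=\log(y/y_0),
$$
which tends to $0$ as $\tau\to\pm\infty$, by (\ref{bc}) and the limits of $A$.

Write $W=V+a^2/y$. By (\ref{bc}) and (\ref{bcA}), both $y$ and $y_0$ lie in the
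interval $\{x>0:t(x+2)\ge N\}$. On this interval
\begin{equation}\label{half}
t(x+2)\ge\max(N,2t)\ge B/2 .
\end{equation}
Since $|\bt|<N$, the function $V_{yy}(x)=t^2-2\bt^2/(x+2)^3$ is positive,
increasing and concave there, and its derivative is at most $6t^3/B$. Also
$V_{yy}(y_0)=\gamma^3=t^2\Delta/B$. So for $x$ between $y_0$ and $y$,
\begin{equation}\label{Vyy}
|V_{yy}(x)/\gamma^3-1|\le6\delta\,|\re^\phi-1| .
\end{equation}
Let $\theta$ be the mean of $V_{yy}/\gamma^3$ between $y_0$ and $y$. Then
$\theta\ge1/2$, by positivity and concavity. Subtracting $W_y(y_0)=0$ from
$W_y(y)$ gives
\begin{align}
W_y(y)&=\frac tB\Big[\theta X(\re^\phi-1)+\frac Z2(1-\re^{-2\phi})\Big]\label{W1}\\
&=\gamma^2\Big[\theta z(\re^\phi-1)+\frac{a^2}{z^2}(1-\re^{-2\phi})\Big].\label{W2}
\end{align}
In terms of $\phi$, equation (\ref{ode}) reads
\begin{equation}\label{odephi}
\ddot\phi-\dot\la+\frac{(\dot\phi-\la)^2}{y+2}=(y+2)W_y(y).
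\end{equation}

\begin{theorem}\label{t.outer}
There is an absolute constant $n_0$ such that, for $n\ge n_0$, $a\ge a_0$,
$\bt>-1$ and $t>0$,
$$
|\phi|\le C\rho^{-3},\qquad|\phi'|\le C\rho^{-5/2}.
$$
\end{theorem}

\begin{proof}
Let $K$ be large, and suppose that $|\phi|>K\rho^{-3}$ somewhere. For one choice of
sign, $\pm\phi-K\rho^{-3}$ then attains a positive maximum. At that point put
$f=|\phi|>K\rho^{-3}$. Theorem \ref{t.scales}(iii) gives
$$
|\dot\phi|\le C_1\la f,\qquad\pm\ddot\phi\le C_1\la^2f .
$$
Here and below $C_1,C_2,\dots$ are absolute. By (\ref{W1}), $W_y(y)$ has the sign
of $\phi$. So (\ref{odephi}), (\ref{half}) and the bound on $\dot\la$ yield
$$
X|\re^\phi-1|+Z|1-\re^{-2\phi}|\le C_2\la^2\Big[\frac tB(1+f)^2+f\Big].
$$
Both absolute values on the left are at least $1-\re^{-f}$, and one of them is at
least $\re^f-1$. By Theorem \ref{t.scales}(i),
\begin{equation}\label{touch}
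\max\big\{1-\re^{-f},\ 2a^2\rho^{-3}(\re^f-1)\big\}
\le C_2\Big[\rho^{-3}(1+f)^2+\frac{\la^2}{\om^2}f\Big].
\end{equation}

Suppose first that $t\le N/4$. Then $ty$ and $A$ lie in $[N/2,N]$, so $f<1$. Also
$\om\ge N/2$ and $\la\le B^2/A^2\le4$. Thus (\ref{touch}) gives
$f\le C_3(K^{-1}+N^{-2})f$. This is impossible once $K$ and $n$ exceed absolute
constants.

Suppose next that $t>N/4$. Then $B\le6t$, so $\la^2/\om^2\le6\rho^{-3}$. The right
side of (\ref{touch}) is at most $7C_2\rho^{-3}(1+f)^2$. The second entry of the
maximum shows that $f$ is bounded in terms of $a_0$. The first entry then gives
$f\le C\rho^{-3}$, with $C$ independent of $K$. This is impossible for $K>C$, and
the first estimate follows.

We now bound the derivative. The first estimate, (\ref{Vyy}), (\ref{W1}) and
(\ref{odephi}) give
$$
|\ddot\phi|\le C\om^2\rho^{-3}+\dot\phi^2 .
$$
In both ranges of $t$ above we have $\la\le C\om$. Fix $\tau_0$, and let $\om_0$
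and $\rho_0$ be the values there. By Theorem \ref{t.scales}(iii), $\om$ and $\rho$
change by bounded factors on $[\tau_0,\tau_0+c/\om_0]$. By the mean value theorem
this interval contains a point where $|\dot\phi|\le C\om_0\rho_0^{-3}$. Let
$\tau_1$ be the first such point. If $\tau_1>\tau_0$, then $\phi$ is monotone on
$[\tau_0,\tau_1]$, varies there by $O(\rho_0^{-3})$, and satisfies
$$
\big|d(\dot\phi^2)/d\phi\big|\le C\om_0^2\rho_0^{-3}+2\dot\phi^2 .
$$
Gronwall's inequality gives $|\dot\phi(\tau_0)|\le C\om_0\rho_0^{-3}$, with a new
$C$. It remains to divide by $\dot s$. By Theorem \ref{t.scales}(i) and (iv),
$\dot s\ge\rho\la/3\ge c\,\om\rho^{-1/2}$.
\end{proof}

\section{Identification of $\PX$}
We now take $s$ as the independent variable and put $\zeta=\log z+\phi$. Then
$\zeta'=\phi'-1/\rho=O(1/\rho)$, while $\eta'=\phi'-1/(\rho\chi)$. By Theorem
\ref{t.scales}(iv), both $\chi'$ and $\ddot s/\dot s^2$ are $O(\delta/\rho)$. Hence
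$$
\eta'=\zeta'+O(\delta\rho^{-1}),\qquad
\frac{\ddot\eta}{\dot s^2}=\eta''+\frac{\ddot s}{\dot s^2}\eta'
=\zeta''+O(\delta\rho^{-2}).
$$
From $t(y+2)/B=1+(A/B)(\re^\phi-1)$ and (\ref{half}) we also get
$$
\frac1{y+2}=\frac12+O(\delta),\qquad(y+2)J^2=2+O(\delta).
$$
Divide (\ref{ode}) by $\dot s^2$ and use (\ref{W2}). Each term in the bracket
there is $O(\rho^{-2})$, and $\theta=1+O(\delta)$. Since $\delta\le2\ep\rho$, we
find on the whole real line
\begin{equation}\label{approx}
\zeta''+\frac{\zeta'^2}2-2\big(\re^\zeta+s-a^2\re^{-2\zeta}\big)=O(\ep/\rho).
\end{equation}
With right side zero, this is (\ref{P34}) for $U=\re^\zeta$.

A solution of $\PX$ with the boundary behavior of $U_a$ is known from
Riemann--Hilbert methods \cite{CK,WXZ}. We need bounds that are uniform in $a$,
and the following proof supplies them along with existence.

\begin{theorem}\label{t.PV}
For every $a>0$ the solution $U_a$ exists and is unique. For $a\ge a_0$ the
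function $g=\log(U_a/z)$ satisfies $|g|\le C\rho^{-3}$ and $|g'|\le C\rho^{-5/2}$.
For $n\ge n_0$, $\bt>-1$ and $t>0$,
\begin{equation}\label{psi}
|\phi-g|\le C\ep\rho^{-2},\qquad|\phi'-g'|\le C\ep\rho^{-3/2}.
\end{equation}
In particular, the solution $Y$ of (\ref{PV}) satisfies
$$
Y(t)-1=\frac{2tz}{A\,U_a(s)}\big(1+O(n^{-2/3}\rho^{-2})\big),\qquad0<t<\infty .
$$
\end{theorem}

\begin{proof}
Fix $a$, take $\bt=0$, and let $n\to\infty$. As functions of $s$, neither $z$ nor
$\rho$ depends on $n$. By Theorem \ref{t.outer} and (\ref{approx}), the functions
$\zeta$ are locally bounded in $C^2$. A subsequence converges locally in $C^1$,
and then in $C^2$ by (\ref{approx}). The limit gives a solution $U_a$ with the
stated bounds.

If $U$ and $\tilde U$ are two solutions, then $\log(U/\tilde U)$ tends to $0$ at
$\pm\infty$. At a positive maximum its second derivative would be positive,
because $\re^\zeta-a^2\re^{-2\zeta}$ is increasing. By symmetry, $U=\tilde U$.

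Now let the parameters be general and put $\psi=\phi-g$. Subtracting the equation
for $\log U_a$ from (\ref{approx}) gives
$$
\mathcal L\psi:=\psi''+b\psi'-Q\psi=O(\ep/\rho).
$$
Here $b=(\phi'+g')/2-1/\rho=O(1/\rho)$, and
$Q=2z\re^{\phi_*}+4a^2z^{-2}\re^{-2\phi_*}$ for some $\phi_*$ between $\phi$ and
$g$. Thus $c\rho\le Q\le C\rho$.

Let $\Phi(s)=(s^2+L^2a^{4/3})^{-1}$ with $L\ge1$. Then
$|\Phi'|+|\Phi''|\le C\Phi/L$. Choose $L$, depending only on $a_0$, so large that
$\mathcal L\Phi\le-Q\Phi/2$. By (\ref{rho}), $\Phi$ is comparable to $\rho^{-2}$,
so $\mathcal L\Phi\le-c/\rho$. For large $K$ we therefore have
$\mathcal L(\pm\psi-K\ep\Phi)>0$. These two functions tend to $0$ at $\pm\infty$
and cannot have a positive maximum. Hence $|\psi|\le K\ep\Phi$.

It follows that $|\psi''|\le C(\ep+|\psi'|)/\rho$. On an interval of length
$c\rho^{-1/2}$ the function $\rho$ changes by a bounded factor, and there is a
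point where $|\psi'|\le C\ep\rho^{-3/2}$. Gronwall's inequality extends this bound
to the whole interval.
\end{proof}

\section{The Hankel determinant}
\begin{theorem}\label{t.main}
There is an absolute constant $n_0$, and for each $a_0>0$ a constant $C$, such
that
$$
\left|\log\frac{D_n(t)}{D_n(0)}-\cE(t)+\cE(0)-\Psi_a(s)\right|
\le\frac C{n^{2/3}a^{1/3}}
$$
for all $n\ge n_0$, $t\ge0$, $\bt>-1$ and $a=\al+1\ge a_0$. If the term
$\Psi_a(s)$ is omitted, the left side is at most $C/a$.
\end{theorem}

\begin{proof}
Using $z+s=a^2/z^2$ and $z'=-z/\rho$ in (\ref{Psi}), we find
$\cH[z\re^\phi]-\cH[z]=G(\phi,\phi')$, where
\begin{align*}
G(\phi,\phi')={}&-\frac{z^2}4(\re^\phi-1)^2-\frac{a^2}z(\cosh\phi-1)
+\frac az(\re^{-\phi}-1)\\
&+\frac{\phi'}2+\frac z8\Big[\re^\phi\Big(\phi'^2-\frac{2\phi'}\rho\Big)
+\frac{\re^\phi-1}{\rho^2}\Big].
\end{align*}
In particular $\Psi_a'=G(g,g')$. On the other hand, (\ref{H2}) and Taylor's
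formula for $V$ at $y_0$ give
\begin{align*}
\frac{H[y]-H[y_0]}{\dot s}={}&J\Big[-\tilde\theta\,\frac{z^2}4(\re^\phi-1)^2
-\frac{a^2}z(\cosh\phi-1)+\frac az(\re^{-\phi}-1)\Big]+\frac{\phi'}2\\
&+\frac z8\cdot\frac{B\chi\chi_1}{t(y+2)}
\Big[\re^\phi\Big(\phi'^2-\frac{2\phi'}{\rho\chi}\Big)
+\frac{2t}B\cdot\frac{\re^\phi-1}{\rho^2\chi^2}\Big].
\end{align*}
Here $\tilde\theta$ is a value of $V_{yy}/\gamma^3$ between $y_0$ and $y$, so
$\tilde\theta=1+O(\delta)$ by (\ref{Vyy}). Each term of this expression is the
corresponding term of $G$ times $1+O(\delta)$.

We have $z\le\rho$ and $a^2/z^2\le\rho$. So in the rectangle
$|\phi|\le C\rho^{-3}$, $|\phi'|\le C\rho^{-5/2}$, every term of $G$ is
$O(\rho^{-5/2})$, and
$$
\partial G/\partial\phi=O(\rho^{1/2}),\qquad\partial G/\partial\phi'=O(1).
$$
In particular
\begin{equation}\label{Psib}
\Psi_a'=O(\rho^{-5/2}),
\end{equation}
so the integral in (\ref{Psi}) converges. Theorems \ref{t.exact} and \ref{t.E},
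the bound $\delta\le2\ep\rho$, and (\ref{psi}) now give
$$
\frac d{ds}(\log D_n-\cE)=G(\phi,\phi')+O(\delta\rho^{-5/2})
=\Psi_a'(s)+O(\ep\rho^{-3/2}).
$$
The left side is also $O(\rho^{-5/2})$. We integrate from $s=-\infty$, that is,
from $t=0$. By (\ref{rho}), $\int_\R\rho^{-3/2}ds=O(a^{-1/3})$ and
$\int_\R\rho^{-5/2}ds=O(1/a)$. This proves both claims.
\end{proof}

The constant above is not controlled as $\al\to-1$. To reach that end of the range
we use (\ref{wr}). The other determinants in that identity have positive first
exponent, and its right side is positive, so relative errors survive integration.
Write
$$
M_n^\al(t)=\exp\big(\cE(t)-\cE(0)+\Psi_{\al+1}(s)\big)
$$
for the approximation of Theorem \ref{t.main} with parameters $n,\al,\bt$.

\begin{theorem}\label{t.all}
For all $n>n_0$, all $\al,\bt>-1$ and all $t\ge0$,
$$
\frac{D_n(t)}{D_n(0)}=\re^{-t}M_{n-1}^{\al+2}(t)
\left[1+\frac{2a}N\int_0^t\re^x\,
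\frac{M_n^{\al+1}(x)M_{n-1}^{\al+1}(x)}{M_{n-1}^{\al+2}(x)^2}\,dx\right]
\big(1+O(n^{-2/3})\big),
$$
where the implied constant is absolute.
\end{theorem}

\begin{proof}
Integrate (\ref{wr}) from $0$ to $t$ and solve for $E_n^\al(t)$. This gives the
stated formula exactly, with $E$ in place of each $M$. Now apply Theorem
\ref{t.main} with $a_0=1$ to each factor.
\end{proof}

\section{Special cases and the size of the error}
For fixed exponents the quintic can be eliminated up to and through the
transition. As $s\to-\infty$ we have $\cH[z]=(4\al^2-1)/(8s)+O(s^{-4})$. By
(\ref{Psib}) there is therefore a unique positive function $T_\al$ with
$$
\frac{T_\al'}{T_\al}=\cH[U_{\al+1}],\qquad
T_\al(s)=|s|^{(4\al^2-1)/8}\big(1+O(|s|^{-3/2})\big)\quad(s\to-\infty).
$$

\begin{theorem}\label{t.fixed}
Fix $\al,\bt>-1$ and $S>0$. Uniformly for $0\le t\le N+SN^{1/3}$,
\begin{align*}
\log\frac{D_n(t)}{D_n(0)}={}&\frac{t^2}8+\frac{\al-\bt}2t
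+\frac{4\bt^2-1}8\log\Big(1+\frac tN\Big)-\frac{4\al^2-1}{12}\log N\\
&+\log T_\al\Big(\frac{t-N}{N^{1/3}}\Big)+O(n^{-2/3}).
\end{align*}
\end{theorem}

\begin{proof}
Constants now depend on $\al,\bt,S$. Put $\hat s=(t-N)N^{-1/3}$,
$\hat z=z(\hat s)$ and $\hat A=N^{1/3}\hat z$. Then $\hat A+t-N=Na^2/\hat A^2$,
and $\hat A$ is comparable to $N^{1/3}+|N-t|$.

The function $x+t-N-ta^2/x^2$ has slope at least $1$ for $x>0$. It is $O(1/N)$ at
$x=A$, because $B\ge N$, and it is $O(1/\hat A)$ at $x=\hat A$. Hence
$A=\hat A(1+O(\hat A^{-2}))$. Since $\Delta=B(1+O(N^{-2}))$, we get
\begin{equation}\label{zhat}
z^{-3}=\frac tN\,\hat z^{-3}\big(1+O(\hat A^{-2})\big)
=\hat z^{-3}+O(\hat A^{-2}).
\end{equation}
By (\ref{flow}) and (\ref{la}),
$$
A_t=-\frac{1+O(\hat A^{-2})}{1+2a^2z^{-3}}=z'(\hat s)+O(\hat A^{-2})
=-1+O(N\hat A^{-3}).
$$
Also $B=N+t+O(N\hat A^{-2})$. So (\ref{H1}) and Theorem \ref{t.E} give
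\begin{align*}
\frac{d\cE}{dt}-\frac t4-\frac{\al-\bt}2
&=-\frac t4(p^2-q^2)^2+\frac{(A_t+2)^2-4\al^2}{8A}-\frac{(A_t+2)^2-4\bt^2}{8B}\\
&=N^{-1/3}\cH[z](\hat s)+\frac{4\bt^2-1}{8(N+t)}+O(\hat A^{-3}).
\end{align*}
Integrate from $t=0$, where $\hat s=-N^{2/3}$. The error contributes
$O(N^{-2/3})$, and the first term contributes
$$
\log T_\al(\hat s)-\Psi_a(\hat s)-\frac{4\al^2-1}{12}\log N+O(1/N).
$$
Finally, (\ref{Psib}) gives $d\Psi_a/dz=O(z^{-5/2})$. By the first equality in
(\ref{zhat}),
$$
|\Psi_a(s)-\Psi_a(\hat s)|\le C|z^{-3/2}-\hat z^{-3/2}|=O(N^{-2/3}).
$$
The claim now follows from Theorem \ref{t.main}.
\end{proof}

If $(N-t)N^{-1/3}\to\infty$, the terms in $\log N$ and $\log T_\al$ combine to
$\frac18(4\al^2-1)\log(1-t/N)+o(1)$. Thus Theorem \ref{t.fixed} contains
(\ref{old}) and the range $t=cn$, $|c|<2$, of \cite{CG}.

Next, let $\xi_{\max}$ be the largest of $n$ points in $(0,\infty)$ with joint
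density proportional to
$\prod_{i<j}(\xi_i-\xi_j)^2\prod_i\xi_i^\bt\re^{-\xi_i}$. For integer $\bt$ these
are the eigenvalues of a complex Wishart matrix with dimensions $n$ and $n+\bt$.
The substitution $\xi=t(1+x)$ gives
\begin{equation}\label{lue}
\mathbb P(\xi_{\max}\le2t)=
\frac{t^{n(n+\bt)}\re^{-nt}D_n(t;0,\bt)}{\prod_{j=0}^{n-1}j!\,\Gamma(j+\bt+1)}.
\end{equation}
Theorem \ref{t.main} with $a=1$ evaluates this probability up to a factor
$1+O(n^{-2/3})$, with an absolute constant, for all $t>0$ and $\bt>-1$. The rate
$n^{-2/3}$ is that of El Karoui's theorem \cite{EK}, which bounds the additive
error near the edge and to the right of it. Here the error is relative, and the
whole lower tail is included.

We finish by using (\ref{lue}) to test the error term.

\begin{theorem}\label{t.sharp}
Even for $\al=\bt=0$, there is no $\nu>2/3$ for which the error in (\ref{main}) is
$O(n^{-\nu})$ uniformly in $t$.
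\end{theorem}

\begin{proof}
In this case $z=At^{-1/3}$ and $s=(t-N)t^{-1/3}$. With $x=t^{-2/3}$, formula
(\ref{H1}) gives
$$
\frac d{ds}\big(\cE-nt+n^2\log t\big)=\frac1{1-xs/3}
\left[\frac{s^2-z^{-4}}4+\frac{\big(2+z'+x(z-sz')/3\big)^2}{4z(2+xz)}\right].
$$
Expand the right side as $f_0+xf_1+\cdots$. The coefficients are rational
functions of $z$ and do not depend on $n$. At $z=1$ we have $s=0$, $z'=-1/3$ and
$f_1=-5/144$. So $f_1$ is not identically zero.

Let $S=\log n$. For $S\le s\le2S$ the right side is
$f_0+(2n)^{-2/3}f_1+O(n^{-5/4})$. Ledoux and Rider \cite{LR} proved that, for
$\bt=0$ and $0<e\le1$,
$$
\mathbb P\big(\xi_{\max}\ge4n(1+e)\big)\le C\exp(-cne^{3/2}).
$$
So in this range of $s$ the probability (\ref{lue}) is $1-O(1/n)$. If the error in
(\ref{main}) were $O(n^{-\nu})$ with $2/3<\nu\le1$, it would follow that
$$
\int_S^{2S}\big(f_0+\Psi_1'+(2n)^{-2/3}f_1\big)\,ds=O(n^{-\nu}).
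$$
Write the same relation for size $2n$ and the same $S$, and subtract. This gives
$\int_S^{2S}f_1\,ds=O(n^{2/3-\nu})$. But $z\sim s^{-1/2}$ as $s\to+\infty$, so this
integral is asymptotic to a nonzero multiple of a power of $\log n$. This is a
contradiction.
\end{proof}

\end{document}
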